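\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\gl{\mathfrak{gl}}
\newcommand\so{\mathfrak{so}}
\newcommand\K{\mathbb K}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\kk{\mathsf k}
\newcommand\Orb{\mathbb O}
\newcommand\U{\mathcal U}
\newcommand\Walg{\mathcal W}
\newcommand\Centr{\mathcal Z}
\newcommand\A{\mathcal A}
\newcommand\Weyl{\mathbf A}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\ul{\underline}
\newcommand\gr{\operatorname{gr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\Dim{\operatorname{Dim}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Que}[Thm]{Question}
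\numberwithin{equation}{section}
\title{Parabolic induction for W-algebras requires a completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Losev embedded the finite W-algebra of an induced nilpotent orbit into a completion of the
W-algebra of the Levi subalgebra, and asked whether the completion can always be avoided.
We prove that it cannot. For an explicit induction datum in $\so_{2n}$, $n\geqslant 9$,
there is no injective homomorphism from the first W-algebra to the second one. No
compatibility with filtrations or centers is assumed. Already for $\so_{12}$, the
parabolic induction functor need not be the pull-back along any homomorphism of the two
W-algebras. The proofs combine reduction modulo $p$ with a study of valuations centered at
a singularity of type $D_4$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Parabolic induction and the embedding problem}
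Let $\g$ be a semisimple Lie algebra over an algebraically closed field $\K$ of
characteristic $0$. Let $\ul\g$ be a Levi subalgebra, $\ul e\in\ul\g$ a nilpotent element,
and $e\in\g$ an element of the orbit induced from that of $\ul e$. Consider the finite
W-algebras $\Walg:=U(\g,e)$ and $\ul\Walg:=U(\ul\g,\ul e)$.

The main theorem of Losev's paper \cite{L3} provides an exact dimension preserving functor
$\rho$ from finite dimensional $\ul\Walg$-modules to finite dimensional $\Walg$-modules.
It is the pull-back along an embedding $\Xi$ of $\Walg$ into a certain completion
$\ul\Walg'$ of $\ul\Walg$, \cite[Theorem 6.3.2]{L3}. On the center, $\Xi$ is the
Harish-Chandra homomorphism, \cite[Corollary 6.3.3]{L3}. The strongest form of the theorem
would dispense with the completion, and this is left open in \cite[Remark 6.3.4]{L3}.

\begin{Que}\label{Que}
Does $\Walg$ always embed into $\ul\Walg$?
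\end{Que}

The earlier results in this direction known to us are all positive. For even $e$ and a
suitable $\ul\g$, with $\ul e=0$, there is Lynch's generalized Miura transform, \cite{Ly}.
In type $A$ there are the coproducts of Brundan and Kleshchev, \cite{BK}. More generally,
Genra constructed an embedding whenever $e$ has a good grading in which all simple roots
outside of $\ul\g$ have the same degree as $e$, and $\ul e$ is determined by this grading,
\cite{Ge}. Goodwin, Topley and Westaway applied $\rho$ to completely prime primitive ideals
in \cite{GTW1} and studied a modular counterpart in \cite{GTW2}.

\subsection{Main results}
We answer Question \ref{Que} in the negative.

\begin{Thm}\label{Thm:main}
Let $n\geqslant 9$, $\g=\so_{2n}$ and $\ul\g=\gl_3\oplus\so_{2n-6}$. Let $\ul e$ be
subregular in both summands, so that $e$ has Jordan type $(2n-5,5)$. Then there is no
injective algebra homomorphism $U(\g,e)\to U(\ul\g,\ul e)$.
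\end{Thm}

If the homomorphism has to agree with $\Xi$ on the center, there are smaller examples.

\begin{Thm}\label{Thm:center}
Let $\g=\so_{2n}$ and $\ul\g=\gl_{a_1}\oplus\dots\oplus\gl_{a_l}\oplus\so_{2m}$, where
$a_1\geqslant2$ and $m\geqslant 4$. Let $\ul e$ be subregular in $\gl_{a_1}$ and regular in
the other summands, so that $e$ is subregular. Then the Harish-Chandra homomorphism does
not extend to a homomorphism $U(\g,e)\to U(\ul\g,\ul e)$.
\end{Thm}

\begin{Cor}\label{Cor:functor}
Let $\g=\so_{12}$, $\ul\g=\gl_2\oplus\so_8$, and let $\ul e$ be a regular nilpotent element
of $\so_8$. There is no homomorphism $\varphi:\Walg\to\ul\Walg$ such that
$\varphi^*N\cong\rho(N)$ for all irreducible finite dimensional $\ul\Walg$-modules $N$.
\end{Cor}

Both theorems are deduced from a statement about the first Weyl algebra $\Weyl$. Let
$\Walg_n$ be the subregular W-algebra of $\so_{2n}$, $\Centr_n$ its center, and $\zeta$ a
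primitive cube root of $1$.

\begin{Thm}\label{Thm:Weyl}
Let $n\geqslant 5$ and $\eta_5,\dots,\eta_n\in\K[\epsilon]$. Suppose that the numbers
$\eta_j(0)$ and $\eta_i(0)\pm\eta_j(0)$, $i\neq j$, are transcendental over $\Q$. Let
$\Centr_n\to\K[\epsilon]$ be given by the family of central characters
\begin{equation}\label{eq:curve}
\bigl(t,\ \zeta t,\ \zeta^2t,\ 0,\ \eta_5(\epsilon),\dots,\eta_n(\epsilon)\bigr),
\qquad \epsilon=t^6.
\end{equation}
Then this homomorphism does not extend to a homomorphism $\Walg_n\to\Weyl[\epsilon]$.
\end{Thm}

The idea of the proof is as follows. Modulo a large prime, an extension would give a
family of symplectic maps from the plane to surfaces that acquire a $D_4$ singularity at
$t=0$. These maps are \'etale, but we do not know them to be injective. Instead, we show
that their derivative in $t$ is governed by a Hamiltonian vector field with logarithmic
poles. This gives an estimate at valuations centered at the singular point, and the
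estimate turns out to be contradictory.

The passage to Poisson maps of centers in characteristic $p$ is due to Tsuchimoto,
\cite{Ts}, and to Belov-Kanel and Kontsevich, \cite{BeK}. Tikaradze applied it to
W-algebras in \cite{Ti}. Our formula for the derivative is in the spirit of Kontsevich's
logarithmic families of $p$-supports, \cite{Ko}. We also use Boddington's realization of
noncommutative type $D$ singularities by difference operators, \cite{Bo}.

We do not determine all pairs $(\ul\g,\ul e)$ for which an embedding exists. In particular,
$\ul e$ is not rigid in our examples.

\subsection{Content of this paper}
Section \ref{S:not} fixes the notation. Section \ref{S:prelim} collects general facts on
filtered algebras, W-algebras and central characters. In Section \ref{S:sub} we describe
$\Walg_n$ explicitly and relate $\Walg_{n-2}$ to the orbit $(2n-5,5)$. Theorem
\ref{Thm:Weyl} is proved in Section \ref{S:Weyl}, and the remaining results in Section
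\ref{S:main}.

\section{Notation and conventions}\label{S:not}
{\bf The base field.} A homomorphism between the algebras above is defined over a countable
subfield of $\K$, and injectivity is not affected by field extensions. So we assume
$\K=\mathbb C$. A \emph{very general} point is one outside of a countable union of proper
closed subvarieties.

{\bf Central characters.} All root systems are simply laced. We regard the roots
$\alpha\in\Delta$ of $\g$ as functions on $\h^*$, where $\h$ is a Cartan subalgebra, and
write $W$ for the Weyl group. The centers of $\U:=U(\g)$ and of $\Walg$ are both identified
with $\Centr:=\K[\h^*]^W$, for the linear action of $W$. For a Levi subalgebra we shift the
parameter by a character, so that the Harish-Chandra homomorphism is the inclusion
$\K[\h^*]^W\subset\K[\h^*]^{\ul W}$. Put
$\Delta(\lambda):=\{\alpha\in\Delta\mid\alpha(\lambda)\in\Z\}$. The roots of $\so_{2n}$ are
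$\pm\varepsilon_i\pm\varepsilon_j$.

{\bf Algebras.} We write $\Orb$ for the orbit of $e$ and $S$ for the Slodowy slice. So
$\gr\Walg=\K[S]$ for the Kazhdan filtration. The algebra $\Weyl$ is generated by $a,b$ with
$[b,a]=1$ and is filtered by $\deg a=\deg b=1$. Gelfand--Kirillov dimension is denoted by
$\Dim$.

\section{Preliminaries}\label{S:prelim}
\subsection{Symbols and derivations}
Let $\mathcal C$ be a filtered algebra over a field. Suppose that $\gr\mathcal C$ is the
polynomial algebra in the symbols $\bar c_1,\dots,\bar c_d$ of elements $c_i$ of positive
degree. The degree function extends to the skew field of fractions. For a nonzero
derivation $\delta$ of this skew field, linear over the base field, put
$\deg\delta:=\max_i(\deg\delta c_i-\deg c_i)$.

\begin{Lem}\label{Lem:symb}
\begin{enumerate}
\item We have $\deg\delta f\leqslant\deg f+\deg\delta$ for all $f$. If the symbols of
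$f_1,\dots,f_d\in\mathcal C$ have nonzero Jacobian, then equality holds for some $f_j$.
\item In characteristic $0$, any subalgebra $\mathcal B\subset\mathcal C$ with
$\Dim\mathcal B=d$ contains such elements $f_1,\dots,f_d$, and the centralizer of
$\mathcal B$ in $\mathcal C$ is the center of $\mathcal C$.
\end{enumerate}
\end{Lem}
\begin{proof}
The inequality follows from the Leibniz rule. For $f\in\mathcal C$, the component of
$\delta f$ in degree $\deg f+\deg\delta$ is $\sum_i(\partial\bar f/\partial\bar c_i)h_i$,
where $h_i$ is the analogous component of $\delta c_i$. Not all $h_i$ vanish, and (1)
follows.

The leading monomials of the symbols of elements of $\mathcal B$ form a semigroup. If its
rank were less than $d$, then $\Dim\mathcal B\leqslant d-1$. So $\mathcal B$ contains $d$
elements with algebraically independent symbols. To get the last claim, apply (1) to inner
derivations.
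\end{proof}

\subsection{Ideals and small modules}
Losev defined maps $\I\mapsto\I^\dagger$ and $\J\mapsto\J_\dagger$ between the sets of
two-sided ideals of $\Walg$ and of $\U$. We need the following properties, see
\cite[Theorem 1.2.2, Subsections 3.3, 3.4]{L1} and \cite[Theorem 1.2.2]{L2}.
\begin{itemize}
\item[(W1)] Let $N$ be a finitely generated $\Walg$-module and $M$ the $\U$-module
corresponding to it under the Skryabin equivalence. Then $\Ann(N)^\dagger=\Ann(M)$ and
$\Dim M=\Dim N+\frac12\dim\Orb$.
\item[(W2)] We have $(\I^\dagger)_\dagger\subset\I$, and $\gr\J_\dagger$ is the image of
$\gr\J$ in $\K[S]$.
\item[(W3)] If $N$ is irreducible and finite dimensional, then $\J:=\Ann(N)^\dagger$ is
primitive with associated variety $\overline\Orb$, and the Goldie rank of $\U/\J$ is at
most $\dim N$.
\end{itemize}

\begin{Lem}\label{Lem:small}
Let $N\neq0$ be a finitely generated $\Walg$-module with central character $\lambda$, and
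let $2\Dim N<\dim S-\dim\h$. Then $\Ann(N)^\dagger$ strictly contains the minimal
primitive ideal with central character $\lambda$. In particular,
$\Delta(\lambda)\neq\varnothing$.
\end{Lem}
\begin{proof}
By (W1) and Gabber's inequality,
$\Dim\U/\Ann(M)\leqslant2\Dim M<\dim\g-\dim\h$. If $\Delta(\lambda)=\varnothing$, then the
minimal primitive ideal is maximal.
\end{proof}

We will also use three known instances of parabolic induction.
\begin{itemize}
\item[(I1)] Let $[\g,\g]$ be simple, $e$ subregular, and $\alpha(\lambda)=k\in\Z_{>0}$ for
some root $\alpha$. Then $\Walg$ has a $k$-dimensional module with central character
$\lambda$. It is obtained by applying $\rho$ for a Levi subalgebra of semisimple rank $1$
and $\ul e=0$.
\item[(I2)] Every central character of the subregular W-algebra of $\gl_k$, $k\geqslant2$,
extends to a homomorphism to $\Weyl$. Indeed, compose the Miura transform to
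$U(\gl_2\oplus\gl_1^{k-2})$, \cite{BK}, with an action of $\gl_2$ by twisted differential
operators on the line.
\item[(I3)] Let $\g=\so_{2n}$, $\ul\g=\gl_2\oplus\so_{2n-4}$, and let
$\ul e\in\so_{2n-4}$ be distinguished. For $r\in\K$ there is a filtered homomorphism
$\pi_r:\Walg\to U(\so_{2n-4},\ul e)$ that pulls a central character $\lambda'$ back to
$(r+\frac12,r-\frac12,\lambda')$.
\end{itemize}
Let us explain (I3). The completion $\ul\Walg'$ consists of infinite sums of eigenvectors
of $\ad h_0$, where $h_0\in\ul\g$ centralizes an $\mathfrak{sl}_2$-triple of $\ul e$. By
the proof of \cite[Theorem 6.3.2]{L3}, the map $\Xi$ is filtered if an element of Kazhdan
degree $i$ and eigenvalue $j$ is given degree $i+j$. In our case $h_0\in\gl_2$. So the
projection $\ul\Walg\to U(\so_{2n-4},\ul e)$ defined by a character of $\gl_2$ kills all
eigenspaces with $j\neq0$. It extends to $\ul\Walg'$, and $\pi_r$ is its composition with
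$\Xi$.

\subsection{Maps between central characters}
Let $V$ be the dual of a Cartan subalgebra in a reductive Lie algebra of the same rank as
$\g$. Let $\Delta'\subset V^*$ be an irreducible component of its root system, of rank at
least $2$. Consider a dominant $W(\Delta')$-invariant morphism $\psi:V\to\h^*/W$. Lift it
to a point $\lambda$ of $\h^*$ over the algebraic closure of $\K(V)$. The coordinates of
$\lambda$ are algebraically independent and integral over $\K[V]$.

\begin{Lem}\label{Lem:param}
Suppose that for all $\alpha\in\Delta'$ and $k\in\Z_{>0}$, the map $\psi$ sends a general
point of the hyperplane $\alpha=k$ to a central character having an integral root. Then
there are a nonzero integer $c$ and an isometric embedding $\iota:\Delta'\to\Delta$ such
that $\iota(\alpha)(\lambda)=c\alpha$ for all $\alpha\in\Delta'$.
\end{Lem}
\begin{proof}
Regard $\lambda$ as a dominant morphism $\widetilde V\to\h^*$, where $\widetilde V$ is an
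irreducible finite cover of $V$. Fix $\alpha$ and choose a component $\widetilde V_k$ of
each divisor $\alpha=k$. Since $\K$ is uncountable, there is a root $\beta$ such that
$\beta(\lambda)$ is a constant integer on $\widetilde V_k$. One root $\beta=\iota(\alpha)$
serves for infinitely many $k$. The form $d\alpha\wedge d\beta(\lambda)$ then vanishes on
infinitely many divisors, so it is zero. Hence $d\beta(\lambda)=f_\alpha d\alpha$, where
$f_\alpha\neq0$ is algebraic over $\K(\alpha)$.

Let $\alpha_1+\alpha_2=\alpha_3$ in $\Delta'$. The three roots $\iota(\alpha_i)$ lie in a
plane and are pairwise non-proportional. So
$\iota(\alpha_3)=\pm\iota(\alpha_1)\pm\iota(\alpha_2)$, and the $f_{\alpha_i}$ agree up to
sign. Being algebraic over both $\K(\alpha_1)$ and $\K(\alpha_2)$, they are constant. As
$\Delta'$ is irreducible, we can change the signs of the $\iota(\alpha)$ to get
$\iota(\alpha)(\lambda)=c\alpha+c_\alpha$ with constants $c\neq0$ and $c_\alpha$.

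In particular, $\iota$ is linear. It is isometric, because a quadratic form on the span of
an irreducible root system is determined by its values on the roots. The reflection in
$\alpha$ extends to an automorphism of $\overline{\K(V)}$ that preserves the $W$-orbit of
$\lambda$. So $-c\alpha+c_\alpha=\beta'(\lambda)$ for a root $\beta'$. Comparing
differentials gives $\beta'=-\iota(\alpha)$, whence $c_\alpha=0$.

Finally, for all large $k$ the divisor $\widetilde V_k$ meets the locus where $\lambda$ is
\'etale. Then $\pm\iota(\alpha)$ are the only roots that are constant on it. Thus
$ck\in\Z$ for all large $k$, and $c\in\Z$.
\end{proof}

\section{Subregular W-algebras in type $D$}\label{S:sub}
\subsection{Difference operators}
Let $n\geqslant5$. Take parameters $\mu=(\mu_1,\dots,\mu_n)$ and put
$$q(\tau):=\prod_j(\tau-\mu_j),\qquad\gamma:=q(0),\qquad P(z):=\prod_j(\mu_j^2-z).$$
Let $T$ be the shift operator, $T\tau=(\tau+1)T$. Set $E_\pm:=q(\frac12\pm\tau)T^{\pm1}$,
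so that $E_\pm E_\mp=P((\tau\pm\frac12)^2)$. Following \cite{Bo}, consider
\begin{equation}\label{eq:xyz}
z:=\tau^2,\qquad x:=\frac1{2\tau}(E_+-E_-),\qquad
y:=\frac1{\tau(2\tau+1)}E_++\frac1{\tau(2\tau-1)}E_--\frac{4\gamma}{4\tau^2-1}.
\end{equation}
The residues at $\tau=0,\pm\frac12$ cancel on even polynomials, so these operators preserve
the space of polynomials in $z$. They satisfy
\begin{equation}\label{eq:rel}
\begin{aligned}
&[y,z]=2x,&&[x,z]=zy+yz-\tfrac12y+2\gamma,\\
&[y,x]=y^2+R_1(z),\quad&&x^2=y(z-\tfrac14)y+2\gamma y+R_2(z),
\end{aligned}
\end{equation}
with $R_1,R_2\in\Q[\mu]^W[z]$. To see this, one checks that the terms with $E_\pm^2$ and
$E_\pm$ cancel. What is left is a function of $\tau$ that preserves polynomials in $z$, so
it is itself such a polynomial.

Let $\A$ be the $\K[\mu]^W$-algebra defined by (\ref{eq:rel}). The monomials $z^iy^jx^l$
with $l\leqslant1$ span it. The corresponding operators are linearly independent, as one
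sees from the extreme powers of $T$. So these monomials form a basis, and (\ref{eq:xyz}) is
a faithful realization; compare \cite[Section 4]{Bo} and \cite{Le}. The same holds after
any specialization of $\mu$, also in large characteristic.

Give $\mu_j,z,y,x$ the degrees $2,4,2n-4,2n-2$. Then $\gr\A$ is the algebra of functions on
$$x^2=zy^2+2\gamma y-(P(z)-\gamma^2)/z,$$
the semiuniversal deformation of the Kleinian singularity $D_n$.

\begin{Prop}\label{Prop:iso}
There are a nonzero integer $c$ and an isomorphism $\A\cong\Walg_n$ under which $\mu$
corresponds to the central character $c\mu$, up to the sign of one coordinate.
\end{Prop}
\begin{proof}
By \cite[Theorem 1.2]{ACET}, $\Walg_n$ is the universal filtered quantization of the
singularity $D_n$. (A Poisson bracket of degree $-2$ on this surface is unique up to a
scalar, which can be rescaled.) So $\A\cong\Walg_n\otimes_{\Centr_n}\K[\mu]^W$ for a
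filtered homomorphism $\Centr_n\to\K[\mu]^W$. This homomorphism is an isomorphism, because
$\gr\Walg_n$ is also a semiuniversal deformation, \cite{Sl}.

Let $\mu$ be general with $\mu_1+\mu_2=k\in\Z_{>0}$. The even polynomials vanishing at the
$k$ points $\frac12-\mu_2,\frac32-\mu_2,\dots,\mu_1-\frac12$ form a submodule of $\K[z]$
of codimension $k$. By Lemma \ref{Lem:small} and $W$-invariance, Lemma \ref{Lem:param}
applies. For $n\geqslant5$, every automorphism of the root system $D_n$ is a signed
permutation.
\end{proof}

\begin{Cor}\label{Cor:sub}
Every central quotient of $\Walg_n$ has a nonzero module with $\Dim\leqslant1$. The
quotient corresponding to $\lambda$ is simple if $\Delta(\lambda)=\varnothing$.
\end{Cor}
\begin{proof}
Take the module $\K[z]$. A nonzero ideal of a central quotient has finite codimension,
since the only proper Poisson subvariety of the Kleinian surface is the origin. Now use
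Lemma \ref{Lem:small}.
\end{proof}

\subsection{The orbit $(2n-5,5)$}
Let $n\geqslant9$ and let $e\in\so_{2n}$ have Jordan type $(2n-5,5)$. Then $\dim S=n+4$.
This orbit is induced from the subregular orbit $(2n-7,3)$ of
$\so_{2n-4}\subset\gl_2\oplus\so_{2n-4}$, which is distinguished in $\so_{2n-4}$. So (I3)
gives $\pi_r:\Walg\to\Walg_{n-2}$.

\begin{Prop}\label{Prop:quot}
Let $r\in\K$ be transcendental over $\Q$.
\begin{enumerate}
\item Let $\lambda=(r+\frac12,r-\frac12,\lambda')$ satisfy
$\Delta(\lambda)=\{\pm(\varepsilon_1-\varepsilon_2)\}$. Then all nonzero $\Walg$-modules
with central character $\lambda$ and $\Dim\leqslant1$ have the same annihilator
$\I_\lambda$.
\item $\Centr_{n-2}\,\pi_r(\Walg)=\Walg_{n-2}$.
\end{enumerate}
\end{Prop}
\begin{proof}
The dominant Verma module with central character $\lambda$ has length $2$. So there is just
one proper ideal $\J\subset\U$ that strictly contains the minimal primitive ideal, see
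\cite{Ja}. It is the kernel of the map to twisted differential operators on the variety of
minimal parabolics of type $\varepsilon_1-\varepsilon_2$. The moment map of the cotangent
bundle of this variety is birational onto the closure $\overline\Orb_{\rm sub}$ of the
subregular orbit, and this closure is normal, \cite{KP}. Therefore
$\gr(\U/\J)=\K[\overline\Orb_{\rm sub}]$, see \cite{BB}.

Put $\I_\lambda:=\J_\dagger$. By (W2) and the transversality of $S$,
$$\gr(\Walg/\I_\lambda)=\K[S\cap\overline\Orb_{\rm sub}].$$
The surface on the right is a Kleinian singularity of type $D_{n-2}$, \cite{KP}. An ideal
strictly containing $\I_\lambda$ therefore has finite codimension. By (W3) it equals
$\Walg$, since no primitive ideal with central character $\lambda$ has associated variety
$\overline\Orb$. So $\I_\lambda$ is maximal. By Lemma \ref{Lem:small} and (W2), it kills
every finitely generated submodule of a module as in (1). This proves (1).

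Take $\lambda'$ very general, and let $\mathcal B$ be the corresponding central quotient of
$\Walg_{n-2}$. By Corollary \ref{Cor:sub} it has a faithful module with $\Dim\leqslant1$.
By (1), $\pi_r$ induces a filtered injection $\Walg/\I_\lambda\to\mathcal B$. A contracting
$\K^\times$-action on a singularity of type $D$ is determined up to isomorphism by the
degree of the bracket. Hence the filtered pieces of the two algebras have equal dimensions,
and the injection is a filtered isomorphism. So $\gr\pi_r$ is surjective modulo the
augmentation ideal of $\gr\Centr_{n-2}$. The graded Nakayama lemma gives (2).
\end{proof}

\section{Homomorphisms to the Weyl algebra}\label{S:Weyl}
\subsection{The obstruction on the classical level}
Let $\F$ be an algebraically closed field of characteristic $0$, and put $\epsilon:=t^6$.
Equip $\F[[t]][u,w]$ with the bracket $\{f,g\}=f_ug_w-f_wg_u$. Let
$Q\in\F[[\epsilon]][z]$ be such that $Q_0:=Q|_{\epsilon=0}$ has no multiple roots and
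$\beta:=Q_0(0)\neq0$. Set
$$F:=x^2-zy^2-(\epsilon-z^3)Q(z).$$

\begin{Prop}\label{Prop:class}
There are no $X,Y,Z\in\F[[\epsilon]][u,w]$ such that
\begin{equation}\label{eq:Poisson}
F(X,Y,Z)=0,\qquad\{Z,Y\}=F_x,\qquad\{X,Z\}=F_y,\qquad\{Y,X\}=F_z,
\end{equation}
where the derivatives of $F$ are evaluated at $(X,Y,Z)$, and
\begin{equation}\label{eq:evol}
\frac{\partial Z}{\partial t}=\sum_jc_j\frac{\{g_j,Z\}}{g_j}
\end{equation}
for finitely many $c_j\in\F[[t]]$ and nonzero $g_j\in\F[[t]][u,w]$.
\end{Prop}
\begin{proof}
Assume they exist. Write $X=X_0+\epsilon X_1+\dots$, and similarly for $Y,Z$. The equation
$F=0$ gives
\begin{gather}
X_0^2=Z_0\bigl(Y_0^2-Z_0^2Q_0(Z_0)\bigr),\label{eq:0}\\
2X_0X_1-Y_0^2Z_1\equiv\beta\pmod{Z_0}.\label{eq:1}
\end{gather}
If $X_0=0$, then (\ref{eq:Poisson}) shows that $(X_0,Y_0,Z_0)$ is a singular point of the
surface (\ref{eq:0}). The only such point is the origin, which (\ref{eq:1}) excludes. So
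$\{Z_0,Y_0\}=2X_0\neq0$, and $Y_0,Z_0$ are algebraically independent.

{\it Step 1. A valuation.}
Extend the order of vanishing at $Y_0=Z_0=0$ from $\F(Y_0,Z_0)$ to a $\Q$-valued valuation
$v$ of $\F(u,w)$. Then $v(Y_0)=v(Z_0)>0$, the residue of $Y_0/Z_0$ is transcendental over
$\F$, and $v(X_0)=\frac32v(Z_0)$. By (\ref{eq:1}), $v$ takes negative values on $\F[u,w]$.
Replacing $(u,w)$ by $(w,-u)$ if necessary, and rescaling $v$, we assume $v(u)=-1$. Put
$d:=v(Z_0)$.

Let $L$ be the algebraic closure of $\F(u)$. Extend $v$ to $L(w)$ and regard the elements
of $L$ as Puiseux series in $u^{-1}$. For $w_0\in L$ and $B\in\Q$ define a valuation on
$L[w]$ by
$$v_B\Bigl(\sum_ia_i(w-w_0)^i\Bigr):=\min_i\bigl(v(a_i)+i(B+1)\bigr).$$
The bracket has the standard form in the coordinates $u,w-w_0$. Hence
\begin{equation}\label{eq:br}
v_B(\{f,g\})\geqslant v_B(f)+v_B(g)-B.
\end{equation}
Factor $Y_0/Z_0$ into linear factors over $L$. For one of them, say $w-w_0$, and some
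$A\in\Q$, the element $\xi:=u^{A+1}(w-w_0)$ has valuation $0$ and transcendental residue.
For this $w_0$ we have $v=v_A$. So every nonzero $f\in L[w]$ has a leading term
$u^{-v(f)}\bar f(\xi)$ with $\bar f\in\F[\xi]$.

Let $\bar X,\bar Y,\bar Z$ be the polynomials obtained in this way from $X_0,Y_0,Z_0$. The
ratio $\bar Y/\bar Z$ is not constant, so the leading term of $\{Z_0,Y_0\}=2X_0$ is
$d\cdot u^{A-2d}(\bar Z'\bar Y-\bar Z\bar Y')$. Thus $2d-A=\frac32d$, that is, $d=2A>0$.
We obtain
\begin{equation}\label{eq:lead}
\bar X^2=\bar Z(\bar Y^2-\beta\bar Z^2),\qquad\bar X=A(\bar Z'\bar Y-\bar Z\bar Y').
\end{equation}

{\it Step 2. An estimate.}
We claim that for every $w_0\in L$ and $B>0$,
\begin{equation}\label{eq:est}
v_B(Z_1)\geqslant v_B(Z_0)-6B.
\end{equation}
For $\ell>B$ put $\widetilde v(\sum_kf_kt^k):=\min_k(v_B(f_k)+k\ell)$. The minimum exists
for elements of $\F[[t]][u,w]$, because their coefficients $f_k$ have bounded degree. By
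the Gauss lemma, $\widetilde v$ is a valuation, and it satisfies (\ref{eq:br}). As the
characteristic is $0$, equation (\ref{eq:evol}) yields
$$\widetilde v(Z-Z_0)=\widetilde v\Bigl(t\frac{\partial Z}{\partial t}\Bigr)
\geqslant\widetilde v(Z)+\ell-B>\widetilde v(Z).$$
So $v_B(Z_1)+6\ell>\widetilde v(Z)=v_B(Z_0)$. Now let $\ell$ tend to $B$.

{\it Step 3. The polynomials $\bar Y,\bar Z$ are coprime, and $N:=\deg\bar Z$ is either $0$
or at least $6$.}
Every root of $\bar Z$ is the residue of the value of $\xi$ at a root of $Z_0$ in $L$. Take
that root of $Z_0$ for $w_0$. This does not change $v_A$, and it translates $\xi$ so that
the given root of $\bar Z$ becomes $0$. By (\ref{eq:0}) and (\ref{eq:1}),
$Y_0(w_0)^2Z_1(w_0)=-\beta$. We always have $v(f(w_0))\geqslant v_B(f)$. So, for $B>0$,
$$-4A=-2v_A(Y_0)\geqslant-2v(Y_0(w_0))=v(Z_1(w_0))\geqslant v_B(Z_1)\geqslant v_B(Z_0)-6B.$$
For $B=A$ the right end equals $-4A$. Hence $v(Y_0(w_0))=v_A(Y_0)$, which means
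$\bar Y(0)\neq0$. For $B$ slightly less than $A$ we have $v_B(Z_0)=2A-N(A-B)$, and the
inequality becomes $N\geqslant6$.

{\it Step 4. The contradiction.}
By coprimality and the first equation in (\ref{eq:lead}), there are $f,g\in\F[\xi]$ with
$$\bar Z=f^2,\qquad\bar X=fg,\qquad(\bar Y+g)(\bar Y-g)=\beta f^4.$$
The two factors on the left of the last equation are coprime. So $\bar Y\pm g=h_\pm^4$ and
$f=ch_+h_-$, with $h_\pm\in\F[\xi]$ and $c\in\F^\times$. Substituting
$\bar Y=\frac12(h_+^4+h_-^4)$ and $g=\frac12(h_+^4-h_-^4)$, we get
$$\bar Z\bar Y'-\bar Z'\bar Y=f(f\bar Y'-2f'\bar Y)=2c\,(h_+'h_--h_+h_-')\,\bar X.$$
By the second equation in (\ref{eq:lead}), the Wronskian $h_+'h_--h_+h_-'$ is a nonzero
constant. The span of $h_+,h_-$ has a basis of two polynomials of distinct degrees $i,j$,
and their Wronskian has degree $i+j-1$. So $h_+,h_-$ span the polynomials of degree at most
$1$. Therefore $N$ is $2$ or $4$, contrary to Step 3.
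\end{proof}

\subsection{Reduction modulo $p$}\label{SS:modp}
Assume that Theorem \ref{Thm:Weyl} fails. Dividing by an integer preserves the form of
(\ref{eq:curve}) and the hypothesis on the $\eta_j$. So, by Proposition \ref{Prop:iso}, we
get a $\K[t]$-linear homomorphism
$$\varphi:\A_{\K[t]}\to\Weyl[t],\qquad\varphi(x),\varphi(y),\varphi(z)\in\Weyl[\epsilon].$$
Here $\A_{\K[t]}$ is defined by (\ref{eq:rel}), with $\mu=\mu(t)$ of the form
(\ref{eq:curve}). For very general $t$, no root takes a rational value at $\mu(t)$. By
Corollary \ref{Cor:sub}, the corresponding specialization of $\varphi$ is injective. Hence
so is $\varphi$. Lemma \ref{Lem:symb}(2), applied over $\K(t)$, gives
$f_1,f_2\in\A_{\K[t]}$ such that the symbols of $\varphi(f_1),\varphi(f_2)$ have nonzero
Jacobian.

Choose a finitely generated subring $\Lambda\subset\K$ over which all these data are
defined. After localizing it, we may assume the following:
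\begin{itemize}
\item $\Lambda$ is smooth over $\Z$;
\item a nonzero coefficient of the Jacobian is invertible in $\Lambda$;
\item $\Lambda$ is flat over $\Z[\eta]$ for each number $\eta$ among $\mu_j(0)$ and
$\mu_i(0)\pm\mu_j(0)$, where $i,j\geqslant5$, $i\neq j$.
\end{itemize}
These numbers $\eta$ are transcendental, so $\eta^p-\eta$ is not a zero divisor in
$\Lambda/p\Lambda$. Thus for every large prime $p$ there is a homomorphism
$\Lambda\to\kk:=\overline{\F}_p$ sending none of them to $\F_p$. We fix one and use it to
reduce everything. By smoothness, it lifts to the ring $W_2(\kk)$ of Witt vectors of length
$2$. Put
$$\theta_j:=\mu_j^p-\mu_j\in\kk[t],\qquad j\neq4.$$
For $j\leqslant3$ we have $\theta_j\equiv-\zeta^{j-1}t\pmod{t^p}$. For $j\geqslant5$ we
have $\theta_j\in\kk[\epsilon]$, and the elements $\theta_j(0)^2$ are distinct and nonzero.
In particular, all $\theta_j^2$ are distinct and nonzero. Below, sums and products over $j$
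omit $j=4$.

The algebra $\A_{\kk(t)}$ is a domain with $\Dim=2$. Its image under $\varphi$ also has
$\Dim=2$, thanks to $f_1,f_2$. So $\varphi$ remains injective. Hence the skew field $D$ of
$\A_{\kk(t)}$ embeds into two skew fields: $D_1$, generated by $\tau,T$ over $\kk(t)$, and
$D_2$, generated by $a,b$ over $\kk(t)$. Both have dimension $p^2$ over their centers
$$C_1=\kk(t,\sigma,T^p),\quad\sigma:=\tau^p-\tau,\qquad\quad
C_2=\kk(t,u,w),\quad u:=a^p,\ w:=b^p.$$
Since $D$ is not commutative and $p$ is prime, $DC_i=D_i$. So the center $C$ of $D$ lies in
$C_i$, and $D_i=D\otimes_CC_i$.

Let $X,Y,Z\in C$ be the reduced norms of $x,y,z$. They can be computed in either $D_i$. The
algebra $\Weyl_\kk[\epsilon]$ is Azumaya over $\kk[\epsilon,u,w]$, so
$X,Y,Z\in\kk[\epsilon][u,w]$. A reduced norm in $D_2$ is a product of $p$ conjugates of
the element. So the degrees of $X,Y,Z$ in $u,w$ equal the degrees of
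$\varphi(x),\varphi(y),\varphi(z)$, and are bounded independently of $p$.

\begin{Lem}\label{Lem:norms}
The polynomials $X,Y,Z$ satisfy (\ref{eq:Poisson}) with
$F=x^2-zy^2-\prod_j(\theta_j^2-z)$. Over $\kk(t)$ they define an \'etale morphism from the
plane to the surface $F=0$.
\end{Lem}
\begin{proof}
Put $\widetilde E_\pm:=\prod_j(\frac12\pm\tau-\mu_j)\,T^{\pm1}$. As $\mu_4=0$, formulas
(\ref{eq:xyz}) become
\begin{equation}\label{eq:xy0}
y=\frac1{2\tau}(\widetilde E_+-\widetilde E_-),\qquad
x=\frac1{2\tau}\Bigl((\tau+\tfrac12)\widetilde E_++(\tau-\tfrac12)\widetilde E_-\Bigr).
\end{equation}
Over the splitting field $C_1(\tau)$, an element $f(\tau)T+g(\tau)T^{-1}$ becomes a matrix
supported at the positions $(i,i\pm1)$, $i\in\Z/p$. As $p$ is odd, only the two cyclic
shifts contribute to the determinant. So the reduced norm is
$\prod_if(\tau+i)\,T^p+\prod_ig(\tau+i)\,T^{-p}$. This gives
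\begin{equation}\label{eq:XYZ}
Z=\sigma^2,\quad X=\frac{M_++M_-}2,\quad Y=\frac{M_+-M_-}{2\sigma},\qquad
M_\pm:=\prod_j(\pm\sigma-\theta_j)\,T^{\pm p}.
\end{equation}
Hence $F(X,Y,Z)=0$.

If a $\kk$-algebra has a flat lift to $W_2(\kk)$, then its center carries the Poisson
bracket given by $\frac1p$ times the commutator of lifts, see \cite[5.2]{BeK}. The algebra
$\A_{\kk[t]}$ and both of its embeddings lift. For the first embedding we use difference
operators whose denominators are products of the $\tau+i$. By Posner's theorem, $C$ is the
fraction field of the center of $\A_{\kk[t]}$. So the brackets of $C_1$ and $C_2$ agree on
$C$. Modulo $p^2$ we have $[\tau^p-\tau,T^p]\equiv pT^p$ and
$[a^p,b^p]\equiv-p!\equiv p$. Thus $\{\sigma,T^p\}=T^p$ and $\{u,w\}=1$.

Now (\ref{eq:XYZ}) gives $\{Z,Y\}=2X$ and $\{X,Z\}=-2ZY$. The third bracket follows from
$\{Y,F\}=0$. The surface is smooth because the $\theta_j^2$ are distinct and nonzero. So it
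is symplectic, and a Poisson morphism between symplectic surfaces is \'etale.
\end{proof}

\subsection{Variation of the parameter}
Let $g_j$ be the greatest common divisor of $Z-\theta_j^2$ and $X-\theta_jY$ in
$\kk(t)[u,w]$. Normalize it to lie in $\kk[t][u,w]$ and not be divisible by $t$. Write
$\mu_j'$ for $d\mu_j/dt$.

\begin{Prop}\label{Prop:evol}
For all large $p$ we have
$\displaystyle\frac{\partial Z}{\partial t}=-\sum_j\mu_j'\frac{\{g_j,Z\}}{g_j}$.
\end{Prop}
\begin{proof}
Let $\partial_1$ be the derivation $\partial/\partial t$ of $D_1$ that kills $\tau,T$. Let
$\partial_2$ be the derivation $\partial/\partial t$ of $D_2$ that kills $a,b$.

By (\ref{eq:xy0}), $x$ and $y$ form a basis of the left $\kk(t,z)$-space of operators
$f(\tau)T+f(-\tau)T^{-1}$. So $\partial_1x$ and $\partial_1y$ are combinations of $x,y$.
The coefficients are rational functions of $z$ of degree bounded independently of $p$.
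In particular, $\partial_1$ preserves $D$. The extension $C_2/C$ is finite and separable by
Lemma \ref{Lem:norms}. So $\partial_1|_D$ extends uniquely to $D_2=D\otimes_CC_2$, and we
keep the notation $\partial_1$ for the extension. Then $\delta:=\partial_1-\partial_2$ is a
$\kk(t)$-linear derivation of $D_2$. Its restriction to $C_2$ is a rational vector field on
the plane. We will show that
\begin{equation}\label{eq:delta}
\delta|_{C_2}=\sum_j\mu_j'\,g_j^{-1}\{g_j,\cdot\}.
\end{equation}
Since $\partial_1Z=0$, this implies the proposition.

{\it Step 1. Behavior at infinity.}
By the previous paragraph, the degrees of
$\delta\varphi(f_i)=\varphi(\partial_1f_i)-\partial_2\varphi(f_i)$ are bounded above
independently of $p$. By Lemma \ref{Lem:symb}(1), the same is true of the degrees of
$\delta a$ and $\delta b$. In characteristic $p$,
$$\delta(a^p)=\sum_{i=0}^{p-1}a^i(\delta a)a^{p-1-i}=(\ad a)^{p-1}(\delta a).$$
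The derivation $\ad a$ lowers the degree by at least $1$. So $\delta u$ has negative degree
(or vanishes) for large $p$, and so does $\delta w$. The right side of (\ref{eq:delta})
also takes values of negative degree on $u$ and $w$. It is therefore enough to show that
the difference of the two sides has no poles on the plane.

{\it Step 2. Poles.}
As the morphism $(X,Y,Z)$ is \'etale, a vector field is regular wherever its values on
$X,Y,Z$ are. The elements $\partial_2X,\partial_2Y,\partial_2Z$ are polynomials. From
(\ref{eq:XYZ}) and $d\theta_j/dt=-\mu_j'$ we get
\begin{equation}\label{eq:d1}
\partial_1X=\sum_j\mu_j'\frac{ZY+\theta_jX}{Z-\theta_j^2},\qquad
\partial_1Y=\sum_j\mu_j'\frac{X+\theta_jY}{Z-\theta_j^2},\qquad\partial_1Z=0.
\end{equation}
So poles can occur only along the disjoint curves $Z=\theta_j^2$. Such a curve is reduced,
being the \'etale preimage of the pair of lines $X^2=\theta_j^2Y^2$. On each of its
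components exactly one of $X\pm\theta_jY$ vanishes.

Consider a component on which $X=-\theta_jY$. Both $j$-th numerators in (\ref{eq:d1})
vanish on it, and $g_j$ does not. So both sides of (\ref{eq:delta}) are regular along it.

Now consider a component on which $X=\theta_jY$. Along it, $g_j^{-1}\{g_j,\cdot\}$ has the
same polar part as $(Z-\theta_j^2)^{-1}\{Z,\cdot\}$. We have $\{Z,X\}=2ZY$ and
$\{Z,Y\}=2X$. On this component these agree with the numerators $ZY+\theta_jX$ and
$X+\theta_jY$. So the poles cancel, and (\ref{eq:delta}) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Weyl}]
Let $\F$ be a non-principal ultraproduct of the fields $\overline{\F}_p$. It is
algebraically closed of characteristic $0$. The degrees of $X,Y,Z,g_j$ in $u,w$ are bounded
independently of $p$. Passing to the ultraproduct in the coefficient of each power of $t$,
we obtain $X,Y,Z\in\F[[\epsilon]][u,w]$, $g_j\in\F[[t]][u,w]$ and
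$\theta_j,\mu_j'\in\F[[t]]$. The $g_j$ are nonzero, since they are nonzero modulo $t$.

In the limit $\theta_j=-\zeta^{j-1}t$ for $j\leqslant3$. Hence
$$\prod_j(\theta_j^2-z)=(\epsilon-z^3)Q(z),\qquad
Q(z):=\prod_{j\geqslant5}(\theta_j^2-z)\in\F[[\epsilon]][z].$$
The roots of $Q_0$ are simple and nonzero. After clearing denominators, the identities of
Lemma \ref{Lem:norms} and Proposition \ref{Prop:evol} pass to the limit. This contradicts
Proposition \ref{Prop:class}.
\end{proof}

\section{Proofs of the main results}\label{S:main}
\subsection{Homomorphisms compatible with the centers}
\begin{proof}[Proof of Theorem \ref{Thm:center}]
The algebra $\ul\Walg$ is the tensor product of the subregular W-algebra of $\gl_{a_1}$ and
the centers of the enveloping algebras of the other summands. For the summands $\gl_{a_i}$
choose a central character with coordinates algebraically independent over $\Q$. Map
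$\Centr_m$ to $\K[\epsilon]$ by $(t,\zeta t,\zeta^2t,0,\nu_5,\dots,\nu_m)$, with further
independent constants $\nu_j$. By (I2) we get a homomorphism
$\ul\Walg\to\Weyl[\epsilon]$. Its composition with an extension of the Harish-Chandra
homomorphism would contradict Theorem \ref{Thm:Weyl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:functor}]
Here $\ul\Walg=U(\gl_2)\otimes\Centr_4$. For $f\in\Centr$, the element $\Xi(f)$ is central
in $\ul\Walg$, so $f$ acts on $\rho(N)\cong\varphi^*N$ by a scalar. Thus
$\varphi(f)-\Xi(f)$ kills all irreducible finite dimensional modules, and so it is zero.
Now apply Theorem \ref{Thm:center}.
\end{proof}

\subsection{Arbitrary embeddings}
\begin{proof}[Proof of Theorem \ref{Thm:main}]
Put $m:=n-3\geqslant6$. Then $\ul\Walg$ is the tensor product of $\Walg_m$ and the
subregular W-algebra of $\gl_3$. Suppose that $\varphi:\Walg\to\ul\Walg$ is injective. In
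Steps 1 and 2 we find what $\varphi$ does to the centers. In Step 3 we produce a
homomorphism forbidden by Theorem \ref{Thm:Weyl}.

{\it Step 1.}
Both algebras have $\Dim=n+4$. By Lemma \ref{Lem:symb}(2), $\varphi$ maps the center to the
center. It thus gives a dominant $\ul W$-invariant morphism $\psi:V\to\h^*/W$, where $V$ is
the space $\h^*$ for $\ul\g$. We use the following coordinates on $V$: $\nu_1,\dots,\nu_m$
for $\so_{2m}$, then $\kappa_1,\kappa_2,\kappa_3$ with sum zero for $\mathfrak{sl}_3$, and
$s$ for the center.

Take a point of $V$ where some root of $\ul\g$ is a positive integer. The tensor factor of
$\ul\Walg$ corresponding to this root has a finite dimensional module with the given
central character, by (I1). The other factor has a module with $\Dim\leqslant1$, by (I2) or
Corollary \ref{Cor:sub}. Apply Lemma \ref{Lem:small} to a cyclic $\Walg$-submodule of the
tensor product. We see that Lemma \ref{Lem:param} applies to both components $D_m$ and
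$A_2$. For a lift $\lambda$ of $\psi$, it gives embeddings $\iota,\iota'$ of these root
systems into $D_n$ and nonzero integers $c,c'$.

Any automorphism $g$ of $\overline{\K(V)}$ over $\K(V)^{\ul W}$ acts on $\lambda$ by an
element of $W$. The embeddings $\iota,\iota'$ intertwine this element with the element of
$\ul W$ induced by $g$. So the pairing $(\iota\alpha,\iota'\alpha')$ is $\ul W$-invariant,
and hence zero. Since $m\geqslant5$, the embedding $\iota$ is the standard one up to a
signed permutation. So the image of $\iota'$ involves only the remaining three coordinates.
Up to a signed permutation of coordinates, we conclude that
\begin{equation}\label{eq:lambda}
\lambda=(c\nu_1,\dots,c\nu_m,\ \omega+c'\kappa_1,\ \omega+c'\kappa_2,\ \omega+c'\kappa_3)
\end{equation}
for some $\omega\in\overline{\K(V)}$.

The automorphism $g$ acts on the last three coordinates by a signed permutation, and on
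their differences it acts as an ordinary permutation does. So no signs occur, and $g$ fixes
$\omega$. As $\omega$ is integral over $\K[V]$, it is a $\ul W$-invariant polynomial. Since
$\psi$ is dominant, $\partial\omega/\partial s\neq0$.

{\it Step 2. We have $c=\pm1$.}
Choose positive integers $k,k'$ such that $\partial\omega/\partial s$ is not identically
zero on the subspace $\nu_1-\nu_2=k$, $\kappa_1-\kappa_2=k'$. Take a very general point of
this subspace. At this point
$$\Delta(\lambda)=\{\pm(\varepsilon_1-\varepsilon_2),\
\pm(\varepsilon_{m+1}-\varepsilon_{m+2})\}.$$
By (I1), $\ul\Walg$ has a module of dimension $kk'$ with this central character. So $\Walg$
has an irreducible module $N$ with central character $\lambda$ and $\dim N\leqslant kk'$.

There are four primitive ideals of $\U$ with central character $\lambda$. Their associated
varieties have codimensions $0,2,2,4$ in the nilpotent cone. By (W3), $\Ann(N)^\dagger$ is
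the last, maximal one. The system $\Delta(\lambda)$ is the root system of a Levi
subalgebra. The maximal ideal is the annihilator of the simple generalized Verma module of
dominant highest weight, induced from a module of dimension $|ck|\cdot|c'k'|$ over that
Levi subalgebra. The Goldie rank of such an annihilator is the dimension of the inducing
module, see \cite{CD} and \cite[Kapitel 15]{Ja}. Now (W3) gives $|cc'|kk'\leqslant kk'$.
So $|c|=1$, and after changing signs in (\ref{eq:lambda}) we assume $c=1$.

{\it Step 3.}
Choose $r,\nu_7,\dots,\nu_m\in\K$ algebraically independent over $\Q$, and put
$$\nu(t):=(r+\tfrac12,\ r-\tfrac12,\ t,\ \zeta t,\ \zeta^2t,\ 0,\ \nu_7,\dots,\nu_m).$$
Apply (I3) to the regular nilpotent element of $\so_{2m-4}$. We get a homomorphism
$\Walg_m\to\Centr_{m-2}\to\K[\epsilon]$ with central character $\nu(t)$. Fix $s=0$ and a
very general $\kappa$, and map the other tensor factor of $\ul\Walg$ to $\Weyl$ by (I2).
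Composing with $\varphi$, we obtain a $\K[\epsilon]$-linear homomorphism
$$\varphi':\Walg\otimes\K[\epsilon]\to\Weyl[\epsilon].$$
By (\ref{eq:lambda}), its central character is
$\lambda(t)=(r+\frac12,r-\frac12,\lambda'(t))$, where
$$\lambda'(t)=(t,\ \zeta t,\ \zeta^2t,\ 0,\ \nu_7,\dots,\nu_m,\
\omega+c'\kappa_1,\ \omega+c'\kappa_2,\ \omega+c'\kappa_3).$$
Sign changes do not matter here, since one coordinate is zero. By invariance, $\omega$ has
become a polynomial in $\epsilon$.

Recall that $\omega$ is symmetric in $\kappa_1,\kappa_2,\kappa_3$. So, at $t=0$, none of
$$\omega+c'\kappa_i,\qquad 2\omega+c'(\kappa_i+\kappa_j),\qquad c'(\kappa_i-\kappa_j)
\qquad(i\neq j)$$
is a constant function of $\kappa$. As $\kappa$ is very general, every root involving one
of the last three coordinates takes a transcendental value at $\lambda(0)$. This has two
consequences. First, $\lambda'(t)$ satisfies the hypotheses of Theorem \ref{Thm:Weyl} for
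$\Walg_{n-2}$. Second, $\Delta(\lambda(t))=\{\pm(\varepsilon_1-\varepsilon_2)\}$ for very
general $t$.

Map $\Centr_{n-2}$ to $\K[\epsilon]$ by $\lambda'(t)$. By Proposition \ref{Prop:quot}(2),
$\pi_r$ induces a surjection
$$\pi':\Walg\otimes\K[\epsilon]\twoheadrightarrow
\Walg_{n-2}\otimes_{\Centr_{n-2}}\K[\epsilon].$$
Specialize $\epsilon$ to a very general value. The targets of $\varphi'$ and $\pi'$ become
algebras having faithful modules with $\Dim\leqslant1$. By Proposition \ref{Prop:quot}(1),
both specializations have kernel $\I_{\lambda(t)}$. So for $f\in\ker\pi'$ the element
$\varphi'(f)\in\Weyl[\epsilon]$ vanishes at infinitely many values of $\epsilon$, and is
zero.

Thus $\varphi'$ factors through $\pi'$. We get a homomorphism
$\Walg_{n-2}\to\Weyl[\epsilon]$ with central character $\lambda'(t)$. This contradicts
Theorem \ref{Thm:Weyl}.
\end{proof}

\end{document}
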